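\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bN{\mathbb{N}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cJ{\mathcal{J}}
\def\fS{\mathfrak{S}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eee}{\mathrm e}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Av}{\operatorname{Av}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Lieb--Thirring inequalities for Lyapunov exponents \\
with applications to the Klein--Gordon equation \\ with arbitrarily moving potentials}
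\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Lieb--Thirring inequalities for the Lyapunov exponents of wave and Klein--Gordon
equations whose potential depends on time in an arbitrary way.
For bounded, square integrable potentials in dimension $d \geq 4$, the exponents belong to
$\ell^q$ for all $q > d-2$, and the threshold $d-2$ in our bound is optimal.
In dimension $d \leq 3$, for $J$ smooth potentials moving along any Lipschitz trajectories,
we construct a Lyapunov functional whose derivative is of trace class.
If the number of potentials meeting at one place stays bounded,
the sum of all the positive exponents is then $O(J)$.
No smallness, slow variation, separation or spectral condition is assumed.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Expanding directions of a wave equation}
Let $d \geq 1$ and $m \geq 0$. We study the equation
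\begin{equation}
\label{eq:kg}
\partial_t^2 u - \Delta u + m^2 u + V(t, x)u = 0, \qquad (t, x) \in \bR_+ \times \bR^d,
\end{equation}
with a real potential $V$. If $V$ does not depend on $t$, exponential growth is
governed by the negative eigenvalues $-\lambda_j^2$ of $-\Delta + m^2 + V$.
The inequality of Lieb and Thirring \cite{LT} controls all the growth rates at once:
for $q > 1$,
\begin{equation}
\label{eq:LT-static}
\sum_j \lambda_j^q \leq C\int_{\bR^d}|V|^{\frac{d+q}{2}}\ud x.
\end{equation}
Our aim is to find out what remains of \eqref{eq:LT-static} when $V$ varies in time.

The spectra of the frozen operators $-\Delta + m^2 + V(t)$ no longer decide the matter.
For $V = 2\cos(2\omega t)$ with $\omega$ large, the Fourier modes with $|\xi|^2 + m^2$
close to $\omega^2$ grow exponentially by parametric resonance,
even if each frozen operator is positive.
Colombini, Petkov and Rauch \cite{CPR} obtained exponential growth
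with a nonnegative potential compactly supported in $x$.
In particular, expanding directions can live at frequencies far above $\|V\|_{L^\infty}^{1/2}$.

Most of what is known concerns two situations. The first is that of slow variation.
Chen and Jendrej \cite{CJ} considered finitely many potentials which are far apart and move
with small accelerations. Using Lyapunov functionals, they constructed an exponential dichotomy
whose unstable dimension is the total number of negative eigenvalues.
See also \cite{CJ2} for Strichartz estimates in this setting,
Metcalfe, Sterbenz and Tataru \cite{MST} for slowly varying backgrounds,
and Balan, Chen and Wang \cite{BCW} for the top growth rate in a one-dimensional adiabatic limit.
The second situation is that of time-periodic, compactly supported perturbations in odd dimension,
see Cooper and Strauss \cite{CS} and Bachelot and Petkov \cite{BaP}.
In this case Bony and Petkov \cite{BoP} bounded the number of resonances of a given smooth potential.

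The motivation of \cite{CJ} is to describe the hyperbolic structure of a nonlinear flow
around a multi-soliton. Once the solitons collide, or the solution is not known to be close to
a sum of solitons, the linearised potential is neither slowly varying nor periodic.
Here we bound the expanding part of the flow without either assumption.
To our knowledge, no analogue of \eqref{eq:LT-static} was available for \eqref{eq:kg}
with a general time-dependent potential.

We estimate the growth of $k$-dimensional volumes. For dissipative equations, this method
goes back to Ruelle \cite{Ruelle}, Lieb \cite{Lieb}, and Constantin, Foias and Temam, see \cite{Temam}.
There, viscosity damps the high frequencies. For \eqref{eq:kg} nothing does,
and we use two other facts. The part of the potential which preserves the sign of the frequency
is large, but generates a unitary flow. The remaining part creates pairs of waves,
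and the two members of a pair move away from each other.

\subsection{Statement of the results}
We work in $X := H^{1/2}(\bR^d)\times H^{-1/2}(\bR^d)$. We always assume that
$V \in L^1_{\mathrm{loc}}([0,\infty); L^{s} + L^\infty)$ for some finite $s \geq d$ with $s > 1$.
By the Sobolev inequality, \eqref{eq:kg} then defines invertible evolution operators $S(t, t')$ on $X$.
We set $S(t) := S(t, 0)$. The singular values of a bounded operator $A$,
defined by the max-min principle, are denoted $s_1(A) \geq s_2(A) \geq \ldots$

\begin{definition}
A sequence $\lambda_1 \geq \lambda_2 \geq \ldots$ in $[0, \infty]$ is a \emph{Lyapunov spectrum}
of \eqref{eq:kg} if there exist $t_n \to \infty$ such that
\begin{equation*}
\lambda_j = \lim_{n\to\infty}\frac{1}{t_n}\log^+ s_j(S(t_n)) \qquad\text{for all }j \geq 1.
\end{equation*}
\end{definition}
Every sequence of times tending to infinity has a subsequence along which these limits exist.
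They do not change if the norm of $X$ is replaced by an equivalent one.
For a localised potential which is static, periodic or stationary random in time,
the nonzero $\lambda_j$ are the usual positive Lyapunov exponents.
For $F \geq 0$ we write
\begin{equation*}
\Av F := \limsup_{T\to\infty}\frac 1T\int_0^T\!\!\int_{\bR^d}F(t, x)\ud x\ud t.
\end{equation*}
Finally, we set
\begin{equation*}
q_1 := 1, \qquad q_2 := 2, \qquad q_d := \sqrt{(d-1)^2 + 4} - 1 \quad\text{for }d \geq 3.
\end{equation*}
For $d \geq 3$ we have $d - 2 < q_d < d - 2 + \frac{2}{d-1}$.

\begin{mainthm}
\label{thm:LT}
Let $d \geq 1$ and $q > q_d$. There exists $C = C(d, q)$ such that for all $m \geq 0$
and all real $V$, every Lyapunov spectrum of \eqref{eq:kg} satisfies
\begin{equation}
\label{eq:LT}
\sum_{j \geq 1}\lambda_j^q \leq C\Av |V|^{\frac{d+q}{2}}.
\end{equation}
For $0 < q < \max(1, d-2)$ there is no such constant.
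\end{mainthm}

For bounded potentials in dimension $d \geq 4$ we reach the exact threshold.

\begin{mainthm}
\label{thm:sharp}
Let $d \geq 4$ and $q > d-2$. There exists $C = C(d, q)$ such that for all $m \geq 0$
and all bounded real $V$, every Lyapunov spectrum of \eqref{eq:kg} satisfies
\begin{equation}
\label{eq:sharp}
\sum_{j \geq 1}\lambda_j^q \leq C\|V\|_{L^\infty}^{\frac{d+q}{2} - 2}\Av V^2.
\end{equation}
For $0 < q < d-2$ there is no such constant.
\end{mainthm}

\begin{remark}
The range $q > d$ of Theorem~\ref{thm:LT} is elementary, and its proof also applies to complex potentials.
For static complex potentials, closely related bounds are due to Demuth, Hansmann and Katriel \cite{DHK},
and the examples in \cite{BS, BPS} show that the inequality fails at $q = d$.
Thus, in order to go below $d$, one has to use that $V$ is real.
\end{remark}

Our third result gives the exponent $q = 1$ in dimension $d \leq 3$, for a class of potentials
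modelled on moving solitons. We take $m = 1$. We assume that $V$ is smooth in $x$ and Lipschitz in $t$,
and that there are a weight $w \in L^1_{\mathrm{loc}}([0,\infty); L^1(\bR^d))$ and constants $A, A_\alpha$ such that
\begin{gather}
0 < w(t, x) \leq A, \qquad w(t, x) \leq A\la x - y\ra^A w(t, y), \label{eq:w} \\
|\partial_x^\alpha V(t, x)| + |\partial_x^\alpha\partial_t V(t, x)| \leq A_\alpha w(t, x)
\qquad\text{for all }\alpha \in \bN^d. \label{eq:Vw}
\end{gather}
The norm of the Schatten class of order $r$ is denoted $\|\cdot\|_{\fS_r}$.

\begin{mainthm}
\label{thm:functional}
Let $d \leq 3$, $m = 1$, and assume \eqref{eq:w}--\eqref{eq:Vw}.
There exist quadratic forms $Q_t$ on $X$, symmetric operators $R(t)$,
and a constant $C$ depending only on $A$ and $(A_\alpha)$, such that
\begin{gather*}
C^{-1}\|z\|_X^2 \leq Q_t(z) \leq C\|z\|_X^2, \qquad
\frac{\mathrm d}{\mathrm dt}Q_t(S(t)z) = \la R(t)S(t)z, S(t)z\ra_X, \\
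\int_0^T\|R(t)\|_{\fS_1}\ud t \leq C\int_0^T\!\!\int_{\bR^d}w\ud x\ud t
\end{gather*}
for all $z \in X$ and $T > 0$. Every Lyapunov spectrum of \eqref{eq:kg} satisfies
\begin{equation}
\label{eq:entropy}
\sum_{j \geq 1}\lambda_j \leq C\Av w.
\end{equation}
\end{mainthm}

\begin{remark}
\label{rem:opt}
In \eqref{eq:entropy}, $\lambda_j$ cannot be replaced by $\lambda_j^q$ with $q < 1$,
and \eqref{eq:entropy} is false for $d \geq 6$, see Section~\ref{sec:examples}.
We do not know whether it holds for $d = 4, 5$.
For $d \geq 2$ we also leave open the validity of \eqref{eq:LT} in the range $\max(1, d-2) \leq q \leq q_d$.
\end{remark}

\subsection{Applications}
We first return to the problem of \cite{CJ}, without the assumptions on accelerations and distances.
Let $U_1, \ldots, U_J$ be real functions in a bounded subset $\mathcal B$ of the Schwartz space, and let
\begin{equation}
\label{eq:moving}
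V(t, x) = \sum_{i=1}^J U_i(x - y_i(t)), \qquad |y_i'(t)| \leq v,
\end{equation}
where $y_i$ are Lipschitz and $v$ is any finite number.
Let $N_0$ be such that, at each time, each unit ball contains at most $N_0$ of the points $y_i(t)$.
The choice $N_0 = J$ is always possible.

\begin{corollary}
\label{cor:moving}
Let $d \leq 3$, $m = 1$, and let $V$ be given by \eqref{eq:moving}.
There exists $C = C(\mathcal B, v, N_0)$ with the following properties.
\begin{enumerate}[(i)]
\item Every Lyapunov spectrum satisfies $\sum_j \lambda_j \leq CJ$.
\item If \eqref{eq:kg} has an exponential dichotomy in $H^1\times L^2$, in the sense of \cite{CJ},
with exponents $\lambda < \mu$ and $\mu > 0$, then its unstable space has dimension at most $CJ/\mu$.
\item Suppose that the motion is $T$-periodic, and let $\zeta_j$ be the eigenvalues of $S(T)$ in $H^1\times L^2$
outside the closed unit disc, counted with algebraic multiplicity. Then $\sum_j \log|\zeta_j| \leq CJT$.
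There is an exponential dichotomy for all exponents $0 < \lambda < \mu$
such that $[\lambda, \mu]$ contains none of the numbers $T^{-1}\log|\zeta_j|$.
\end{enumerate}
\end{corollary}
Static, well separated unstable potentials show that the linear dependence on $J$ is optimal.
The Lorentz contracted potentials of \cite{CJ} are covered in the same way if $v < 1$
and the accelerations are bounded, by a constant of any size.

Theorem~\ref{thm:LT} requires no regularity, so it applies to the linearisation around
a general finite energy solution. Since $q_3 = 2\sqrt 2 - 1 < 2$, taking $V = -3\phi^2$ and $q = 2$ gives the following.
\begin{corollary}
Let $\phi$ be a solution of $\partial_t^2\phi - \Delta\phi + \phi = \phi^3$ on $\bR_+\times\bR^3$
which is bounded in $H^1\times L^2$. Every Lyapunov spectrum of the equation linearised around $\phi$ satisfies
$\sum_j\lambda_j^2 \leq C\Av|\phi|^5 < \infty$, where $C$ is an absolute constant.
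\end{corollary}

The upper bounds in Theorems~\ref{thm:LT} and \ref{thm:sharp} are proved in Section~\ref{sec:volumes}.
Section~\ref{sec:examples} contains the counterexamples.
Theorem~\ref{thm:functional} and Corollary~\ref{cor:moving} are proved in Section~\ref{sec:moving}.

\section{Growth of volumes}
\label{sec:volumes}
\subsection{Reduction to one scale}
For a bounded operator $A$ on a Hilbert space, put
\begin{equation*}
L_k(A) := \log\|{\textstyle\bigwedge^k}A\| = \sum_{j \leq k}\log s_j(A),
\qquad \|A\|_{(k)} := \sum_{j \leq k}s_j(A).
\end{equation*}
We use the following standard facts, see \cite{Simon} and \cite[Chapter V]{Temam}.
The quantity $\|\cdot\|_{(k)}$ is a norm, $L_k(AB) \leq L_k(A) + L_k(B)$, and for $r \geq 1$
\begin{equation}
\label{eq:kyfan}
L_k(1 + A) \leq \|A\|_{(k)} \leq \min\big(k\|A\|,\ \sqrt k\,\|A\|_{\fS_2},\ k + \|A\|_{\fS_r}^r\big).
\end{equation}
If $Y(t, t')$ is generated by $A_0 + G(t)$, where $A_0$ is skew-adjoint and $\|G\| \in L^1_{\mathrm{loc}}$,
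then Liouville's formula gives
\begin{equation}
\label{eq:liouville}
L_k(Y(t, t')) \leq \int_{t'}^t\|G(s)\|_{(k)}\ud s.
\end{equation}

Complexifying $X$ does not change the singular values. Given $\mu > 0$, set
\begin{equation*}
E := (-\Delta + m^2 + \mu^2)^{1/2}, \qquad b := (2E)^{-1/2}, \qquad
z_\pm := 2^{-1/2}\big(E^{1/2}u \pm iE^{-1/2}\partial_t u\big).
\end{equation*}
The norm of $z = (z_+, z_-)$ in $L^2\oplus L^2$ is equivalent to the norm of $X$. We call it the $\mu$-norm.
Equation \eqref{eq:kg} becomes $z' = (A_0 + G[V - \mu^2])z$, where for $\sigma = \pm$
\begin{equation*}
(A_0z)_\sigma := -i\sigma Ez_\sigma, \qquad (G[U]z)_\sigma := -i\sigma\, bUb\,(z_+ + z_-).
\end{equation*}
We have $\|G[U]\| \leq \mu^{-1}\|U\|_{L^\infty}$. If $U$ is real, the two diagonal blocks of $G[U]$
are skew-adjoint. All the constants in this section are independent of $m$.

\begin{lemma}
\label{lem:reduction}
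Let $r \geq 1$. Suppose that, for all $m \geq 0$, all bounded real $V$ and all integers $k, T \geq 1$,
we have in the $1$-norm
\begin{equation}
\label{eq:one-scale}
L_k(S(T)) \leq C_0\Big(kT + \int_0^T\!\!\int_{|V| > 1}|V|^r\ud x\ud t\Big).
\end{equation}
Then \eqref{eq:LT} holds for all $q > \max(1, 2r - d)$.
\end{lemma}
\begin{proof}
The operators $G[V\one_{|V| \leq n}]$ converge to $G[V]$ in operator norm, in the sense of $L^1(0, T)$.
Hence \eqref{eq:one-scale} extends to unbounded $V$.
It extends to non-integer $T$ with an additional term $O(k)$:
replace $V$ by $V\one_{t \leq T}$ and run the flow up to the next integer.

Let $(\lambda_j)$ be a Lyapunov spectrum, with times $t_n$.
We apply \eqref{eq:one-scale} to the potential $\mu^{-2}V(t/\mu, x/\mu)$ and the mass $m/\mu$, at time $\mu t_n$.
Dividing by $t_n$, letting $n \to \infty$ and optimising over the $k$ for which $\lambda_k > 0$, we get
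\begin{equation*}
\sum_j(\lambda_j - C_0\mu)_+ \leq C_0\,\mu^{d+1-2r}\liminf_{n\to\infty}\frac{1}{t_n}
\int_0^{t_n}\!\!\int_{|V| > \mu^2}|V|^r\ud x\ud t.
\end{equation*}
Multiply by $\mu^{q-2}$ and integrate over $\mu > 0$. Since $q > 1$, the left hand side becomes a positive multiple
of $\sum_j\lambda_j^q$. Since $d + q > 2r$, Fatou's lemma bounds the right hand side by $C\Av|V|^{(d+q)/2}$.
\end{proof}

If $r > d$, the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Simon} gives, for $\mu = 1$,
\begin{equation*}
\|G[U]\|_{\fS_r} \leq 2\big\||U|^{1/2}b\big\|_{\fS_{2r}}^2
\lesssim \|U\|_{L^r}\|\la\xi\ra^{-1}\|_{L^r} \lesssim \|U\|_{L^r}.
\end{equation*}
Write $V - 1 = V\one_{|V| > 1} + U_0$, where $|U_0| \leq 2$. By \eqref{eq:kyfan} and \eqref{eq:liouville},
we obtain \eqref{eq:one-scale} for every $r > d$.
This proves \eqref{eq:LT} for $q > d$, which is the full claim for $d \leq 2$.
In the rest of this section, $d \geq 3$.

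\subsection{Decoupling of frequency shells}
For $l \in \{0, 1, \ldots\}$, let $P_l$ be the spectral projection of $E$ on $[2^l, 2^{l+1})$.
Let $P_l^\sigma$ be its product with the projection on the component $z_\sigma$.
For a set $\cA$ of indices, let $P_\cA := \sum_{l \in \cA}P_l$. We put
\begin{equation*}
c(l, l') := 2^{(d-3)\min(l, l') - |l - l'|}.
\end{equation*}
The next lemma is a version of the computation behind the bilinear estimates of Klainerman and Machedon \cite{KM}.
The diagonal case $(l, \sigma) = (l', \sigma')$ has to be excluded.

\begin{lemma}
\label{lem:HS}
Let $(l, \sigma) \neq (l', \sigma')$, let $I$ be a bounded interval and $U \in L^2\cap L^\infty(I\times\bR^d)$. Then
\begin{equation*}
\Big\|\int_I\eee^{i\sigma tE}P_l\,bU(t)b\,P_{l'}\eee^{-i\sigma' tE}\ud t\Big\|_{\fS_2}^2
\leq C_d\,c(l, l')\|U\|_{L^2(I\times\bR^d)}^2.
\end{equation*}
\end{lemma}
\begin{proof}
We can assume $l' \leq l$. Write $e = E(\xi)$ and $e' = E(\xi - \zeta)$.
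Up to a constant, the square of the norm is
\begin{equation*}
\iint\big|\widehat{\one_I U}(\sigma'e' - \sigma e, \zeta)\big|^2\,
\one_{[2^l, 2^{l+1})}(e)\,\one_{[2^{l'}, 2^{l'+1})}(e')\,\frac{\mathrm d\xi}{ee'}\ud\zeta.
\end{equation*}
Fix $\zeta \neq 0$. Let $\xi_1$ be the component of $\xi$ along $\zeta$, and $\rho$ the length of the orthogonal component.
The Jacobian of $(\xi_1, \rho^2) \mapsto (e^2, e'^2)$ has modulus $2|\zeta|$.
Hence the image of the measure $\mathrm d\xi/(ee')$ is a constant times $\rho^{d-3}|\zeta|^{-1}\ud e\ud e'$,
restricted to a subset of $\{|e - e'| \leq |\zeta|\}$. Also, $\rho \leq e' < 2^{l'+1}$.

Now fix $\tau = \sigma'e' - \sigma e$. We claim that the admissible values of $e'$ lie in an interval of length at most
$\min(|\zeta|, 2^{l'})$. If $\sigma \neq \sigma'$, then $e + e'$ is fixed and $|e - e'| \leq |\zeta|$.
If $\sigma = \sigma'$, then $l' < l$, so that $e' < 2^{l'+1} \leq e \leq e' + |\zeta|$. This proves the claim.
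Moreover, $|\zeta| \geq 2^{l-1}$ whenever $l \geq l' + 2$.
The density of our measure with respect to $\mathrm d\tau\ud\zeta$ is therefore $O(c(l, l'))$,
and Plancherel's theorem finishes the proof.
\end{proof}

Lemma~\ref{lem:HS} concerns the free flow, so it is only useful on time intervals where the potential is a perturbation.
The length of these intervals depends on the frequency. We will detach the shells one at a time,
each on its own time scale. A detached shell evolves unitarily and plays no further role.

The setting is as follows. Let $V_{ll'} = V_{l'l}$ be bounded real functions and write
\begin{equation*}
G[V - \mu^2] = M(t) + F(t), \qquad M := \sum_{l, l'}P_lG[V_{ll'}]P_{l'}.
\end{equation*}
Let $\cA_0 \supset \ldots \supset \cA_n$ be sets of indices such that $\cA_i\setminus\cA_{i+1} = \{l_i\}$
and $M = P_{\cA_0}MP_{\cA_0}$. Let $\tau_0 \leq \ldots \leq \tau_n$ be integer powers of $2$ such that
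\begin{equation}
\label{eq:steps}
\sum_{i=0}^n\epsilon_i \leq 1, \qquad\text{where}\quad \epsilon_i := \tau_i\sup_t\|P_{\cA_i}M(t)P_{\cA_i}\|.
\end{equation}

\begin{lemma}
\label{lem:decoupling}
If $T$ is a multiple of $\tau_n$, then in the $\mu$-norm
\begin{equation*}
L_k(S(T)) \leq C_d\bigg(\frac{kT}{\tau_n} + \int_0^T\|F(t)\|_{(k)}\ud t
+ \sum_{i=0}^{n-1}\Big(\frac{kTh_i}{\tau_i}\Big)^{1/2}\bigg),
\qquad h_i := \sum_{l \in \cA_i}c(l_i, l)\int_0^T\!\!\int_{\bR^d} V_{l_il}^2.
\end{equation*}
\end{lemma}
\begin{proof}
Let $D_i(t, t')$ be the evolution generated by $A_0 + M_i$, where
\begin{equation*}
M_i := P_{\cA_i}MP_{\cA_i} + \sum_{l \notin \cA_i}\sum_{\sigma = \pm}P_l^\sigma MP_l^\sigma.
\end{equation*}
Thus $M_0 = M$. The double sum is skew-adjoint, so
\begin{equation}
\label{eq:Di}
\|D_i(t, t')\| \leq \eee^{\epsilon_i} \qquad\text{for }|t - t'| \leq \tau_i.
\end{equation}
Let $\cJ_i$ be the partition of $[0, T]$ into intervals of length $\tau_i$.
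For $I = [t_0, t_1]$ we write $D_i(I) := D_i(t_1, t_0)$, and similarly $S(I)$.

\textbf{Step 1.} For $i < n$ and $I = [t_0, t_1] \in \cJ_i$, define $R_{i, I}$ by $D_i(I) = D_{i+1}(I)(1 + R_{i, I})$.
We claim that
\begin{equation}
\label{eq:R}
\sum_{I \in \cJ_i}\|R_{i, I}\|_{\fS_2}^2 \lesssim h_i.
\end{equation}
Both evolutions commute with $P_{\cA_i}$, and they coincide on its kernel. We restrict them to its range.
There $M_{i+1}$ is a block diagonal part of $M_i$, so both have norm at most $1/\tau_i$.
For $j \in \{i, i+1\}$, let $\widetilde M_j(t) := \eee^{-tA_0}M_j(t)\eee^{tA_0}$,
and let $Y_j' = \widetilde M_jY_j$, $Y_j(t_0) = 1$.
Set $\Xi(t) := \int_{t_0}^t(\widetilde M_i - \widetilde M_{i+1})\ud s$.
Since $(Y_{i+1}^{-1}Y_i)' = Y_{i+1}^{-1}\Xi'Y_i$, an integration by parts yields
\begin{equation*}
(Y_{i+1}^{-1}Y_i)(t_1) - 1 = (Y_{i+1}^{-1}\Xi Y_i)(t_1)
+ \int_IY_{i+1}^{-1}\big(\widetilde M_{i+1}\Xi - \Xi\widetilde M_i\big)Y_i\ud t.
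\end{equation*}
The left hand side is unitarily equivalent to $R_{i, I}$. Hence $\|R_{i, I}\|_{\fS_2} \lesssim \sup_I\|\Xi\|_{\fS_2}$.
The difference $M_i - M_{i+1}$ is the sum of the blocks $P_l^\sigma MP_{l'}^{\sigma'}$ such that
$l, l' \in \cA_i$, $l_i \in \{l, l'\}$ and $(l, \sigma) \neq (l', \sigma')$.
Distinct blocks are orthogonal in $\fS_2$, so Lemma~\ref{lem:HS} gives \eqref{eq:R}.

\textbf{Step 2.} By the \emph{factors} of an interval $I \in \cJ_i$ we mean the operators
\begin{equation*}
D_0(I')^{-1}S(I')\quad(I' \in \cJ_0,\ I' \subset I), \qquad\qquad
1 + R_{j, I'}\quad(j < i,\ I' \in \cJ_j,\ I' \subset I).
\end{equation*}
We claim that $S(I) = D_i(I)\Pi_I$, where $\Pi_I$ is a product of operators $B^{-1}\Phi B$,
one for each factor $\Phi$ of $I$, and each $B$ satisfies $\|B\|, \|B^{-1}\| \leq \exp(\epsilon_0 + \ldots + \epsilon_i)$.

This is clear for $i = 0$. Assume it for $i$, and let $I \in \cJ_{i+1}$.
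For every $I' \in \cJ_i$ contained in $I$, we have $S(I') = D_{i+1}(I')(1 + R_{i, I'})\Pi_{I'}$.
Multiply these identities in chronological order and move all the operators $D_{i+1}(I')$ to the left.
This conjugates $(1 + R_{i, I'})\Pi_{I'}$ by $D_{i+1}(\inf I', \inf I)$, and \eqref{eq:Di} gives the claim for $i + 1$.

\textbf{Step 3.} By \eqref{eq:steps}, all the conjugating operators and their inverses have norm at most $\eee$.
The operator $D_0^{-1}S$ is generated by $D_0^{-1}FD_0$. Thus \eqref{eq:liouville} and \eqref{eq:kyfan} give
\begin{equation*}
L_k\big(B^{-1}D_0(I')^{-1}S(I')B\big) \leq C\int_{I'}\|F\|_{(k)}\ud t, \qquad
L_k\big(B^{-1}(1 + R_{j, I'})B\big) \leq C\sqrt k\,\|R_{j, I'}\|_{\fS_2}.
\end{equation*}
Also, $L_k(D_n(I)) \leq k$ for $I \in \cJ_n$. We add up these bounds.
Since $\cJ_j$ has $T/\tau_j$ elements, the conclusion follows from \eqref{eq:R} and the Cauchy--Schwarz inequality.
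\end{proof}

\subsection{Proofs of the upper bounds}
For a bounded potential, we detach the shells starting from the lowest one.

\begin{proof}[Proof of \eqref{eq:sharp}]
By scaling, we can assume $\|V\|_{L^\infty} = 1$. We can also assume $a := \Av V^2 < \infty$.
Let $n \geq 1$, $\mu := 2^{-n}$ and $V_{ll'} := V$ for all $l, l'$.
Then $F$ is the sum of $G[-\mu^2]$ and of the blocks of $G[V]$ which involve the projection $\one_{E < 1}$.
Since $\int_{|\xi| < 1}|\xi|^{-1}|\xi - \zeta|^{-1}\ud\xi$ is bounded uniformly in $\zeta$,
these blocks have Hilbert--Schmidt norm $O(\|V(t)\|_{L^2})$. Hence
\begin{equation*}
\|F(t)\|_{(k)} \lesssim k2^{-n} + \sqrt k\,\|V(t)\|_{L^2}.
\end{equation*}
Take $\cA_i := \{l \geq i\}$, so that $\|P_{\cA_i}MP_{\cA_i}\| \leq 2^{-i}$.
Take $\tau_i := 2^i\theta$, where $\theta$ is the largest power of $2$ not exceeding $1/(n+1)$.
Then \eqref{eq:steps} holds, and $h_i \lesssim 2^{i(d-3)}\int_0^T\!\int V^2$.

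We apply Lemma~\ref{lem:decoupling}. Rounding the times which define the Lyapunov spectrum
to multiples of $\tau_n$ does not change the limits. Using $d \geq 4$, we get
\begin{equation*}
k\lambda_k \lesssim kn2^{-n} + n^{3/2}2^{n(d-4)/2}\sqrt{ka}.
\end{equation*}
It follows that $\lambda_k \leq Cn^{3/2}2^{-n}$ for all $k \geq a2^{n(d-2)}$.
In other words, at most $a2^{n(d-2)}$ exponents exceed $Cn^{3/2}2^{-n}$.
Moreover, $\lambda_1 \leq 2$ by \eqref{eq:liouville} with $\mu = 1$. Therefore, for $q > d-2$,
\begin{equation*}
\sum_j\lambda_j^q \lesssim a\sum_{n \geq 1}2^{n(d-2)}\big(n^{3/2}2^{-n}\big)^q \lesssim a. \qedhere
\end{equation*}
\end{proof}

For a general potential, the shell $l$ retains values of $V$ which are much larger than $2^l$.
The highest shells then need the shortest time steps, so we detach them first.

\begin{proof}[Proof of \eqref{eq:LT} for $d \geq 3$]
The number $r_d := (d + q_d)/2 \in (d-1, d)$ is the positive root of $r^2 - (d-1)r - 1$.
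By Lemma~\ref{lem:reduction}, it suffices to prove \eqref{eq:one-scale} for $r \in (r_d, d)$.
For such $r$ we have $(r-1)(r-d+2) > d-1$, so we can choose $\gamma > 1$ and $\varepsilon \in (0, 1)$ with
\begin{equation}
\label{eq:gamma}
\gamma(r-1) > d-1, \qquad \gamma + \varepsilon(r-1) < r - d + 2.
\end{equation}
Let $\mu = 1$, so that $\sum_lP_l = 1$. Put $a(t) := \int_{|V(t)| > 1}|V(t)|^r\ud x$. We can assume $a \in L^1(0, T)$.
For each pair $(l, l')$, set $\Omega := 2^{(l+l')/2}$ and
\begin{equation*}
V_{ll'} := V\,\one_{\Omega^{1-\varepsilon} < |V| \leq \Omega^\gamma}.
\end{equation*}
For any function $U$ we have
\begin{equation}
\label{eq:block}
\|P_lG[U]P_{l'}\| \leq \Omega^{-1}\|U\|_{L^\infty}, \qquad
\|P_lG[U]P_{l'}\|_{\fS_1} \lesssim \Omega^{d-1}\|U\|_{L^1}.
\end{equation}
The second bound holds because $\|P_lb|U|^{1/2}\|_{\fS_2}^2 \lesssim 2^{l(d-1)}\|U\|_{L^1}$.
Thus the values $|V| \leq \Omega^{1-\varepsilon}$ contribute to the block $(l, l')$ of $F$
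an operator of norm at most $\Omega^{-\varepsilon}$. The values $|V| > \Omega^\gamma$ contribute an operator
of trace norm $O(\Omega^{d-1-\gamma(r-1)}a(t))$. Both bounds are summable over $(l, l')$, and $\|G[-1]\| \leq 1$. Hence
\begin{equation*}
\|F(t)\|_{(k)} \lesssim k + a(t).
\end{equation*}

Since $V$ is bounded, there is $n$ such that $V_{ll'} = 0$ if $\max(l, l') \geq n$. No constant below depends on $n$.
Take $\cA_i := \{l < n - i\}$, so that $l_i = n - i - 1$ and $\cA_n = \emptyset$.
By \eqref{eq:block} and $\gamma > 1$, we have $\|P_{\cA_i}MP_{\cA_i}\| \lesssim 2^{l_i(\gamma-1)}$.
Therefore \eqref{eq:steps} holds if $\tau_n := 1$ and, for $i < n$, $\tau_i$ is the largest power of $2$
not exceeding $c\,2^{-l_i(\gamma-1+\varepsilon)}$, with $c > 0$ small.

Since $r > 2$, we have $\int V_{ll'}^2\ud x \leq \Omega^{-(r-2)(1-\varepsilon)}a(t)$.
After inserting this bound, the sum defining $h_i$ is dominated by its last term, because $d - 2 > (r-2)/2$. We obtain
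\begin{equation*}
\frac{h_i}{\tau_i} \lesssim 2^{l_i(d - 3 - (r-2)(1-\varepsilon) + \gamma - 1 + \varepsilon)}\int_0^Ta(t)\ud t.
\end{equation*}
By \eqref{eq:gamma}, the coefficient of $l_i$ is negative. Lemma~\ref{lem:decoupling} now gives
\begin{equation*}
L_k(S(T)) \lesssim kT + \int_0^Ta\ud t + \Big(kT\int_0^Ta\ud t\Big)^{1/2},
\end{equation*}
which implies \eqref{eq:one-scale}.
\end{proof}

\section{Some examples}
\label{sec:examples}
\subsection{Exponents below one}
Let $U \in C_0^\infty$ be such that $(-\Delta + m^2 + U)\varphi = -\nu^2\varphi$ for some $\nu > 0$ and $0 \neq \varphi \in L^2$.
For $0 < \beta < 1$, put $\gamma := (1 - \beta^2)^{-1/2}$ and $x' := (\gamma(x_1 - \beta t), x_2, \ldots, x_d)$.
By Lorentz invariance,
\begin{equation*}
u(t, x) := \eee^{\nu\gamma(t - \beta x_1)}\varphi(x') = \eee^{\nu t/\gamma}\,\eee^{-\nu\beta x_1'}\varphi(x')
\end{equation*}
solves \eqref{eq:kg} with $V(t, x) := U(x')$. It has finite energy, since $\varphi$ and $\nabla\varphi$
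are $O(\eee^{-\nu|x|})$. Thus $\lambda_1 \geq \nu/\gamma$, whereas $\Av|V|^p = \gamma^{-1}\|U\|_{L^p}^p$.
Letting $\gamma \to \infty$, we see that \eqref{eq:LT} fails for $q < 1$.

To see that the exponent $1$ in \eqref{eq:entropy} is optimal, take $k$ distant static copies of $U$.
Switch them on, in unit time, only for the periods $[(1 - 1/k)t_n, t_n]$, where $t_{n+1}/t_n \to \infty$.
Conditions \eqref{eq:w}--\eqref{eq:Vw} hold uniformly in $k$, with a weight such that $\Av w \lesssim 1$.
Before the $n$-th period, the evolution and its inverse have norm $\eee^{o(t_n)}$.
Along $(t_n)$ we thus get $\lambda_k \geq \nu/(2k)$, and $\sum_j\lambda_j^q \gtrsim k^{1-q}$.

\subsection{Localised parametric resonance}
Fix $\chi \in C_0^\infty(\bR^d)$ with $0 \leq \chi \leq 1$ and $\chi = 1$ on the unit ball.
Write $\chi_R(x) := \chi(x/R)$.

\begin{proposition}
\label{prop:mathieu}
Let $m \geq 0$ and let $\omega$ be large enough. For all $\varepsilon \in (0, 1]$ and all sufficiently large $R$,
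every Lyapunov spectrum of \eqref{eq:kg} with
\begin{equation*}
V(t, x) = 2\varepsilon\cos(2\omega t)\chi_R(x)
\end{equation*}
satisfies $\lambda_k \geq \varepsilon/(32\omega)$ for some $k \geq c_d\,\varepsilon\omega^{d-2}R^d$, where $c_d > 0$.
\end{proposition}
\begin{proof}
We use the Birman--Schwinger principle. The evenness of $V$ in $t$ will make the problem self-adjoint.
Let $c := 1/32$ and $\eta \geq \eta_0 := c\varepsilon/\omega$.
A function $u = \eee^{\eta t}\sum_{n\text{ odd}}\eee^{in\omega t}u_n(x)$ solves \eqref{eq:kg} if
\begin{equation}
\label{eq:floquet}
D_nu_n + \varepsilon\chi_R(u_{n-2} + u_{n+2}) = 0 \qquad\text{for all odd }n.
\end{equation}
Here $D_n$ is the Fourier multiplier $e^2 + (\eta + in\omega)^2$, and $e := (|\xi|^2 + m^2)^{1/2}$.
We have $D_{-n} = \overline{D_n}$ and
\begin{equation}
\label{eq:Dn}
|D_n| \geq \max(2c\varepsilon, \eta^2), \qquad
|D_n| \geq \omega^2/2\ \text{ outside of }\ \Sigma_n := \big\{\xi : \big|e - |n|\omega\big| \leq \omega/2\big\}.
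\end{equation}
Put $v_n := |D_n|^{1/2}u_n$, and regard \eqref{eq:floquet} as the row number $-n$ of a system in $\ell^2(L^2)$.
This system reads $(\Theta + K)v = 0$, where the only nonzero entries of $\Theta$ and $K$ are
\begin{equation*}
\Theta_{-n, n} = D_n/|D_n|, \qquad
K_{n, n'} = \varepsilon|D_n|^{-1/2}\chi_R|D_{n'}|^{-1/2}\quad\text{for }n + n' = \pm2.
\end{equation*}
Both operators are self-adjoint and norm continuous in $\eta$, and $\Theta^2 = 1$.

The entries of $K$ with $n = n' = \pm1$ form the operator $BB^*$,
where $B : L^2\oplus L^2 \to \ell^2(L^2)$ is given by
$(Bf)_{\pm1} := \varepsilon^{1/2}|D_1|^{-1/2}\chi_R^{1/2}f_\pm$, the other components being zero.
It is compact, and $\|B\|^2 \leq \min(1/(2c), \eta^{-2})$.
In each entry of $K_0 := K - BB^*$, the numbers $|n|$ and $|n'|$ differ by $2$,
so the sets $\Sigma_n$ and $\Sigma_{n'}$ are at distance at least $\omega$. For $R \geq 1$ this gives
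\begin{equation*}
\|\one_{\Sigma_n}(-i\nabla)\,\chi_R\,\one_{\Sigma_{n'}}(-i\nabla)\|
\lesssim \int_{|\xi| \geq \omega}|\widehat\chi|\ud\xi \lesssim \omega^{-1}.
\end{equation*}
Together with \eqref{eq:Dn}, this yields $\|K_0\| \lesssim \omega^{-1}$, uniformly in $\varepsilon$, $R$ and $\eta$.
Hence
\begin{equation*}
N(\eta) := -B^*(\Theta + K_0)^{-1}B = -B^*\Theta B + O(\omega^{-1})
\end{equation*}
is a norm continuous family of compact self-adjoint operators, which tends to $0$ as $\eta \to \infty$.
If $N(\eta)f = f$, then $v := -(\Theta + K_0)^{-1}Bf$ satisfies $B^*v = f$ and $(\Theta + K)v = 0$.

Now let $\eta = \eta_0$, so that the imaginary part of $D_1$ is $2c\varepsilon$.
On the set $\Sigma := \{\xi : |e^2 - \omega^2| \leq c\varepsilon\}$ we have $|D_1| \leq 4c\varepsilon$,
and $|\Sigma| \gtrsim \varepsilon\omega^{d-2}$.
If $\varphi$ is supported in $\{|x| \leq R\}$ and $f := 2^{-1/2}(\varphi, -i\varphi)$, then
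\begin{equation*}
-\la f, B^*\Theta Bf\ra = \big\la\varphi, 2c\varepsilon^2|D_1|^{-2}\varphi\big\ra
\geq 4\|\one_\Sigma(-i\nabla)\varphi\|_{L^2}^2.
\end{equation*}
The operator $\Pi := \one_{|x| \leq R}\one_\Sigma(-i\nabla)\one_{|x| \leq R}$ satisfies $0 \leq \Pi \leq 1$,
and its trace is a positive multiple of $R^d|\Sigma|$.
By Plancherel's theorem and dominated convergence, $\operatorname{tr}\Pi^2/\operatorname{tr}\Pi \to 1$ as $R \to \infty$.
For large $R$, it thus has $k \geq \frac12\operatorname{tr}\Pi$ eigenvalues not smaller than $\frac12$.
Consequently, $N(\eta_0)$ has $k$ eigenvalues not smaller than $2 - O(\omega^{-1}) > 1$.

Each of the $k$ largest eigenvalues of $N(\eta)$ therefore equals $1$ for some $\eta = \eta_j > \eta_0$.
We obtain $k$ linearly independent solutions $u^{(j)} \in L^2_{\mathrm{loc}}(\bR; L^2)$ of \eqref{eq:kg} such that
$u^{(j)}(t + \pi/\omega) = -\eee^{\eta_j\pi/\omega}u^{(j)}(t)$.
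They decay exponentially as $t \to -\infty$, so they are given by Duhamel's formula from $-\infty$ with source $-Vu^{(j)}$.
In particular, they have finite energy. Hence $\lambda_k \geq \eta_0$.
\end{proof}

For $\varepsilon = 1$ we get $\sum_j\lambda_j^q \gtrsim \omega^{d-2-q}R^d$,
while the right hand sides of \eqref{eq:LT} and \eqref{eq:sharp} are $O(R^d)$.
Both inequalities thus fail for $q < d-2$. This completes the proofs of Theorems~\ref{thm:LT} and \ref{thm:sharp}.

For $\varepsilon = 1/\omega$, conditions \eqref{eq:w}--\eqref{eq:Vw} hold uniformly with $w = \la x/R\ra^{-d-1}$,
and $\sum_j\lambda_j \gtrsim \omega^{d-5}R^d$. Thus \eqref{eq:entropy} fails for $d \geq 6$.

\section{Klein--Gordon equation with arbitrarily moving potentials}
\label{sec:moving}
In this section $d \leq 3$, $m = 1$, and we assume \eqref{eq:w}--\eqref{eq:Vw}.
We write $D := -i\nabla$, $E := \la D\ra$ and $\varrho(t) := \|w(t)\|_{L^1}$.
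The constants depend only on $A$ and $(A_\alpha)$.
A family of operators $K(t)$, linear over $\bR$ or over $\bC$, is called \emph{negligible} if
\begin{equation*}
\int_0^T\|K(t)\|_{\fS_1}\ud t \lesssim \int_0^T\varrho(t)\ud t \qquad\text{for all }T > 0.
\end{equation*}

Let $\Psi^s$ be the class of pseudodifferential operators whose symbols satisfy, uniformly in $t$,
\begin{equation*}
|\partial_x^\alpha\partial_\xi^\beta\sigma(t, x, \xi)| \lesssim_{\alpha, \beta} w(t, x)\la\xi\ra^{s - |\beta|}.
\end{equation*}
By \eqref{eq:w}, $w(t)$ is a bounded temperate weight, so the usual calculus applies \cite[Section 18.5]{Hormander}.
In particular, $\Psi^s$ is stable under taking adjoints and transposes, orders add under composition,
and commutators gain one order. The same rules apply if one of the two operators is a classical Fourier multiplier.
The trace norm of an operator is controlled by the $L^1$ norms of finitely many derivatives of its symbol
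\cite[Chapter 9]{DS}. Since $d \leq 3$, operators in $\Psi^{-4}$ are negligible.
By \eqref{eq:Vw}, $V$ and $\partial_tV$ belong to $\Psi^0$.

\subsection{A change of variables}
For a real solution $u$ of \eqref{eq:kg}, we define
\begin{gather*}
W := \tfrac12E^{-1/2}VE^{-1/2} \in \Psi^{-1}, \qquad \Gamma := \tfrac14E^{-1}VE^{-1} \in \Psi^{-2}, \\
a = a_1 + ia_2 := \eee^\Gamma E^{1/2}u + i\eee^{-\Gamma}E^{-1/2}\partial_tu.
\end{gather*}
The norm $\|a\|_{L^2}$ is uniformly equivalent to $\|(u, \partial_tu)\|_X$.

\begin{lemma}
\label{lem:normal-form}
We have
\begin{equation}
\label{eq:a}
a' = -iHa + B\overline a + Ka, \qquad H := E + W + N,
\end{equation}
where $N \in \Psi^{-2}$ is real and symmetric, $B \in \Psi^{-2}$, and $K$ is negligible.
\end{lemma}
\begin{proof}
Let $M := (\eee^\Gamma)'\eee^{-\Gamma}$. Then $a_1' = Ma_1 + H_1a_2$ and $a_2' = -M^Ta_2 - H_2a_1$, where
\begin{equation*}
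H_1 := \eee^\Gamma E\eee^\Gamma, \qquad H_2 := \eee^{-\Gamma}(E + 2W)\eee^{-\Gamma}.
\end{equation*}
We have $M = \int_0^1\eee^{s\Gamma}\Gamma'\eee^{-s\Gamma}\ud s$ and $\Gamma\Gamma', \Gamma'\Gamma \in \Psi^{-4}$.
Hence $M - \Gamma'$ is negligible.

The operator $\eee^{\pm\Gamma}$ differs from its Taylor polynomial of degree $3$ by $\Gamma^2F_\pm\Gamma^2$,
with $F_\pm$ bounded. Since $\Gamma^2E$ and $E\Gamma^2$ are bounded and $\Gamma^2$ is negligible,
these remainders give negligible contributions to $H_1$ and $H_2$.
Moreover, $\Gamma E + E\Gamma - W \in \Psi^{-2}$.
Up to negligible terms, we therefore have $H_j = E + W + N_j$, where $N_j \in \Psi^{-2}$ are real and symmetric.
This gives \eqref{eq:a} with $N := (N_1 + N_2)/2$ and $B := \Gamma' - i(N_2 - N_1)/2$.
\end{proof}

Only the term $B\overline a$ changes $\|a\|_{L^2}$ in a non-negligible way.
For $d = 3$, it is far from being of trace class. We will compensate it by a corrector.

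\begin{proposition}
\label{prop:corrector}
There exist operators $Z(t)$ with $\|Z(t)\| \leq \frac14$ such that
\begin{equation}
\label{eq:corrector}
Z' - iHZ - iZH + \overline B, \qquad B^TZ \qquad\text{and}\qquad ZB
\end{equation}
are negligible.
\end{proposition}
The first expression is understood in the weak sense, that is, after pairing with solutions of \eqref{eq:a}
and integrating in time.

\subsection{One frequency cell}
Let $\delta \in (0, 1/12)$ be small and let $\omega_0$ be large. We will fix them in this order.
Let $\xi_0 \in \bR^d$ with $\omega := |\xi_0| \geq \omega_0$, and set
\begin{equation*}
\kappa := \delta\omega, \qquad \gamma := \omega^{-3/2}, \qquad v := \xi_0/\la\xi_0\ra.
\end{equation*}
Let $f, g, h$ be smooth functions of $(\xi - \xi_0)/\kappa$ with values in $[0, 1]$ and uniformly bounded derivatives,
supported in the balls of radii $2$, $4$ and $6$ respectively.
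We require $g = 1$ on the ball of radius $3$ and $h = 1$ on the ball of radius $5$.
We use the same letters for the corresponding Fourier multipliers.

We modify $H$ outside of this cell, so that all the waves travel with velocity close to $v$,
no matter how the potential deflects them. Put
\begin{gather*}
r(\xi) := h(\xi)\big(\la\xi\ra - \la\xi_0\ra - v\cdot(\xi - \xi_0)\big), \\
H_0 := \la\xi_0\ra + v\cdot(D - \xi_0) + M_0, \qquad M_0 := r(D) + hWh, \qquad F := \overline Bf.
\end{gather*}
Then $H_0$ is self-adjoint, and
\begin{equation*}
\Lambda := Hg - gH_0 = [W, g] + gW(1 - h) + Ng.
\end{equation*}

For every $s \in \bR$, the multipliers $\omega^sf$, $\omega^sg$ and $\omega^sh$ are classical of order $s$, uniformly in $\xi_0$.
Let $P$ be one of the operators $F$, $\Lambda$, $B^Tg$, $B^*g$ and $\omega^{-1}hWh$.
By the symbolic calculus, $\omega^{s+2}P \in \Psi^s$ for every $s$, uniformly in $\xi_0$.
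Consequently, the kernel of $P$ satisfies
\begin{equation}
\label{eq:kernel}
|P(x, y)| \lesssim_{n, \delta} w(t, x)\,\omega^{d-2}\la\omega(x - y)\ra^{-n} \qquad\text{for all }n.
\end{equation}
Using \eqref{eq:w} and Schur's test, we deduce
\begin{equation}
\label{eq:weighted}
\|w^{-1/2}Pw^{-1/2}\| \lesssim_\delta \omega^{-2}, \qquad
\|Pw^{-1/2}\|_{\fS_2} \lesssim_\delta \omega^{d/2-2}\varrho^{1/2}.
\end{equation}

Let $Y(t)$ be the solution in $\fS_2$ of the damped equation
\begin{equation}
\label{eq:Y}
Y' = iH_0Y + iYH_0 - \gamma(wY + Yw) - F, \qquad Y(0) = 0.
\end{equation}
The damping $\gamma w$ is much weaker than the potential, which has size $w/\omega$ in the cell.
It is much stronger than $F$ and $\Lambda$, which have size $w/\omega^2$. We set
\begin{equation*}
\cD(t) := \|w^{1/2}Y\|_{\fS_2}^2 + \|Yw^{1/2}\|_{\fS_2}^2.
\end{equation*}

\begin{lemma}
\label{lem:Y}
If $\delta$ is small enough and $\omega_0$ is large enough, then for all $T > 0$
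\begin{equation*}
\|Y(T)\| \lesssim_\delta \omega^{-1/2}, \qquad
\gamma\int_0^T\cD\ud t \lesssim_\delta \omega^{d-5}\int_0^T\varrho\ud t.
\end{equation*}
\end{lemma}
\begin{proof}
Let $\varphi$ and $\psi$ solve $\varphi' = (iH_0 + \gamma w)\varphi$ and $\psi' = (-iH_0 + \gamma w)\psi$ on $[0, T]$,
with arbitrary data of norm $1$ at time $T$. Then
\begin{equation*}
\la\varphi, Y\psi\ra' = -\la\varphi, F\psi\ra, \qquad
2\gamma\int_0^T\|w^{1/2}\varphi\|_{L^2}^2\ud t \leq 1, \qquad
2\gamma\int_0^T\|w^{1/2}\psi\|_{L^2}^2\ud t \leq 1.
\end{equation*}
By \eqref{eq:weighted}, we get $\|Y(T)\| \lesssim_\delta \gamma^{-1}\omega^{-2} = \omega^{-1/2}$.

The second bound is an estimate of interaction Morawetz type, cf.\ \cite{CKSTT}, for the kernel $Y(x, y)$.
The affine part of $H_0$ contributes to \eqref{eq:Y} the transport term $v\cdot(\nabla_x - \nabla_y)Y$
and a purely imaginary multiple of $Y$. Let
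\begin{equation*}
\theta := \kappa\,v\cdot(x - y), \qquad \Phi := \pi + \arctan\theta, \qquad
I(t) := \iint\la\theta\ra^{-2}|Y|^2\ud x\ud y.
\end{equation*}
We differentiate $\iint\Phi|Y|^2$. The transport term gives $-2\kappa|v|^2I \leq -\kappa I$.
The damping gives at most $-\gamma\cD$. By \eqref{eq:kernel}, the source gives at most
\begin{equation*}
\frac\kappa2I + \frac C\kappa\iint\la\theta\ra^2|F|^2\ud x\ud y \leq \frac\kappa2I + C_\delta\,\omega^{d-5}\varrho.
\end{equation*}
Since $M_0$ is self-adjoint, the term $iM_0Y$ contributes only through the commutator of $M_0$ with $\Phi$.
For real $\theta, \theta'$ we have
\begin{equation*}
|\arctan\theta - \arctan\theta'| \leq \frac{2|\theta - \theta'|\la\theta - \theta'\ra^2}{\la\theta\ra\la\theta'\ra}.
\end{equation*}
By Schur's test, this contribution is thus at most
\begin{equation*}
C\kappa I\,\sup_x\int|M_0(x, x')|\,|x - x'|\,\la\kappa(x - x')\ra^2\ud x'.
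\end{equation*}
As a function of $(\xi - \xi_0)/\kappa$, the symbol $r$ is supported in a fixed ball,
and each of its derivatives is $O(\kappa^2/\omega) = O(\delta\kappa)$.
Its contribution to the last integral is therefore at most $C\delta$, with $C$ independent of $\delta$.
By \eqref{eq:kernel}, the contribution of $hWh$ is at most $C_\delta\omega^{-2}$.
The term $iYM_0$ is estimated in the same way.
For $\delta$ small and $\omega_0$ large, these two terms together give at most $\kappa I/2$. We arrive at
\begin{equation*}
\frac{\mathrm d}{\mathrm dt}\iint\Phi|Y|^2\ud x\ud y + \gamma\cD \leq C_\delta\,\omega^{d-5}\varrho.
\end{equation*}
It remains to integrate in time, using $\Phi > 0$ and $Y(0) = 0$.
\end{proof}

\subsection{Construction of the Lyapunov functional}
From now on $\delta$ is fixed.

\begin{proof}[Proof of Proposition~\ref{prop:corrector}]
We first consider one cell, and set $Z_0 := gYg$. From \eqref{eq:Y} and $fg = f$ we get
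\begin{equation}
\label{eq:Z0}
Z_0' - iHZ_0 - iZ_0H + \overline Bf
= -i\Lambda Yg - igY\Lambda^* - \gamma g(wY + Yw)g + (1 - g)\overline Bf.
\end{equation}
The supports of $f$ and $1 - g$ are at distance at least $\kappa$.
Hence $\omega(1 - g)\overline Bf \in \Psi^{-4}$ uniformly, and the last term has trace norm $O(\varrho/\omega)$.

All the other terms are products of two Hilbert--Schmidt operators. By \eqref{eq:weighted},
\begin{align*}
\|\Lambda Yg\|_{\fS_1} &\leq \|\Lambda w^{-1/2}\|_{\fS_2}\|w^{1/2}Y\|_{\fS_2} \lesssim \omega^{d/2-2}(\varrho\cD)^{1/2}, \\
\gamma\|gwYg\|_{\fS_1} &\leq \gamma\|gw^{1/2}\|_{\fS_2}\|w^{1/2}Y\|_{\fS_2} \lesssim \gamma\omega^{d/2}(\varrho\cD)^{1/2}.
\end{align*}
The operators $gY\Lambda^*$, $B^TZ_0$ and $Z_0B$ satisfy the first bound, and $\gamma gYwg$ satisfies the second.
Since $\omega^{-2} \leq \gamma$, the second bound is the larger one.
By Lemma~\ref{lem:Y} and the Cauchy--Schwarz inequality,
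\begin{equation*}
\int_0^T\gamma\omega^{d/2}(\varrho\cD)^{1/2}\ud t
\lesssim \gamma^{1/2}\omega^{d - 5/2}\int_0^T\varrho\ud t \leq \omega^{-1/4}\int_0^T\varrho\ud t,
\end{equation*}
where the last step uses $d \leq 3$.
Thus \eqref{eq:Z0}, $B^TZ_0$ and $Z_0B$ are negligible, with an additional factor $\omega^{-1/4}$.

Now choose a family of cells, with centres $|\xi_c| \geq \omega_0$ and a bounded number of centres
in each dyadic annulus, such that $1 - \sum_cf_c$ has compact support.
Let $Z := \sum_cZ_c$, where $Z_c$ is the operator $Z_0$ of the cell $c$.
By Lemma~\ref{lem:Y}, the series converges in norm and $\|Z\| \lesssim \omega_0^{-1/2}$.
We fix $\omega_0$ so large that $\|Z\| \leq \frac14$.
The series $\sum_c\overline Bf_c$ converges in norm, and $\overline B(1 - \sum_cf_c)$ is negligible.
Since $\sum_c|\xi_c|^{-1/4} < \infty$, we can sum the time-integrated identities \eqref{eq:Z0},
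and we find that the operators \eqref{eq:corrector} are negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functional}]
Write $(\varphi, \psi) := \int\varphi\psi\ud x$, without complex conjugation, and define
\begin{equation*}
Q_t := \|a\|_{L^2}^2 + 2\Re\,(a, Z(t)a).
\end{equation*}
Then $\frac12\|a\|_{L^2}^2 \leq Q_t \leq \frac32\|a\|_{L^2}^2$.
Since $H$ is real and symmetric, \eqref{eq:a} gives
\begin{equation*}
\frac{\mathrm d}{\mathrm dt}Q_t = 2\Re\Big[\big(a, (Z' - iHZ - iZH + \overline B)a\big)
+ (\overline a, B^TZa) + (a, ZB\overline a)
+ (\overline a, Ka) + (Ka, Za) + (a, ZKa)\Big].
\end{equation*}
By Lemma~\ref{lem:normal-form} and Proposition~\ref{prop:corrector}, the right hand side is the quadratic form
of a negligible operator. Returning to the variables $(u, \partial_tu)$ and symmetrising, we obtain $R(t)$.

Let $z_1, \ldots, z_k$ be orthonormal in $X$, and let $\mathcal G(t)$ be the Gram matrix of the vectors $S(t)z_j$
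with respect to $Q_t$. If $(e_j)$ is a $Q_t$-orthonormal basis of their span, then
\begin{equation*}
(\log\det\mathcal G)' = \sum_{j \leq k}\la Re_j, e_j\ra_X \leq C\|R\|_{\fS_1},
\end{equation*}
with $C$ independent of $k$. Since $Q_0$ and $Q_T$ are equivalent to the square of the norm, we get
\begin{equation*}
L_k(S(T)) \leq Ck + C\int_0^T\varrho\ud t.
\end{equation*}
Divide by $T = t_n$, let $n \to \infty$, and take the supremum over the $k$ for which $\lambda_k > 0$.
This proves \eqref{eq:entropy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moving}]
Conditions \eqref{eq:w}--\eqref{eq:Vw} hold with $w(t, x) := \sum_i\la x - y_i(t)\ra^{-4}$
and constants depending only on $\mathcal B$, $v$ and $N_0$. Since $\|w(t)\|_{L^1} \lesssim J$, we obtain (i).

To prove (ii), let $\|\cdot\|_{\mathcal E}$ be the norm of $H^1\times L^2$, which is preserved by the free flow.
By the definition of a dichotomy, there is $s > 0$ such that $\|z(t+s)\|_{\mathcal E} \geq 2\|z(t)\|_{\mathcal E}$
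for all $t$ and all solutions $z$ in the unstable space. Since $V$ is bounded, Duhamel's formula gives
\begin{equation*}
\|z(t+s)\|_{\mathcal E} \leq \|z(t)\|_{\mathcal E} + C_s\|z(t)\|_X.
\end{equation*}
Hence $\|z(t)\|_X \gtrsim \|z(t)\|_{\mathcal E} \gtrsim \eee^{\mu t}\|z(0)\|_X$ on the unstable space.
If its dimension is at least $k$, then $\lambda_k \geq \mu$, and (i) gives $k\mu \leq CJ$.

In (iii), $V(t) : H^1 \to L^2$ is compact, so $S(T)$ is a compact perturbation of a unitary operator on $H^1\times L^2$.
Its spectrum outside the closed unit disc thus consists of isolated eigenvalues of finite multiplicity,
and the Riesz projections yield the dichotomies. Consider the sum of finitely many of these generalised eigenspaces,
and let $k$ be its dimension. Computing the determinant of $S(nT)$ on this space,
we get $n\sum_{j \leq k}\log|\zeta_j| \leq L_k(S(nT))$. The bound now follows from (i).
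\end{proof}

\end{document}
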